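# A short proof of the Gamma–Delta duality for metaplectic ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Gamma ice and Delta ice have the same partition function. A single scan along a row shows that the Delta partition function is a Hecke symmetrizer applied to a monomial. Gamma ice is the mirror image of Delta ice, and the symmetrizer is its own mirror image. The only results assumed are standard facts about reduced words in the symmetric group.

## 1. The theorem

Fix $n\ge1$, $v\in\mathbb C$, and a function $g:\mathbb Z/n\mathbb Z\to\mathbb C$ with
$$g(0)=-v,\qquad g(a)g(-a)=v\quad(a\not\equiv0).$$
Put $h=1-v$.

We recall the two models of [1]. The columns of a rectangular grid are numbered $N,\dots,1,0$ from left to right. Every edge has a spin $\pm$, and every horizontal edge also has a charge in $\mathbb Z/n\mathbb Z$. The table gives the allowed vertices in a row with parameter $x$. Spins are listed as (left, top, right, bottom) and charges as (left, right).

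| | $\mathsf a_1$ | $\mathsf a_2$ | $\mathsf b_1$ | $\mathsf b_2$ | $\mathsf c_1$ | $\mathsf c_2$ |
|---|---|---|---|---|---|---|
| spins | $++++$ | $----$ | $+-+-$ | $-+-+$ | $-++-$ | $+--+$ |
| $\Gamma$ charges | $a+1,\,a$ | $0,0$ | $a+1,\,a$ | $0,0$ | $0,0$ | $1,0$ |
| $\Gamma$ weight | $1$ | $x$ | $g(a)$ | $x$ | $hx$ | $1$ |
| $\Delta$ charges | $0,0$ | $a,\,a+1$ | $0,0$ | $a,\,a+1$ | $0,0$ | $0,1$ |
| $\Delta$ weight | $1$ | $g(a)x$ | $1$ | $x$ | $hx$ | $1$ |

Every row has spin $+$ at its left end and $-$ at its right end. The weight of a state is the product of its vertex weights. Every vertex obeys the *ice rule*: its left and top edges together carry as many minus spins as its right and bottom edges.

We record a layer of vertical spins by the strictly decreasing list of its columns with spin $-$. Let $\Gamma_{\mu\nu}(x)$ and $\Delta_{\mu\nu}(x)$ be the weights of the row with top layer $\mu$ and bottom layer $\nu$, or $0$ if there is no such row. By the ice rule, $\nu$ has one part fewer than $\mu$.

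For $N\ge\mu_1>\dots>\mu_r\ge0$ and $X\in\{\Gamma,\Delta\}$, take $r$ rows of type $X$ with top layer $\mu$ and all bottom spins $+$. With the row parameters listed from the top, the partition function is given by
$$Z^X_\mu(z_1,\dots,z_r)=\sum_\nu X_{\mu\nu}(z_1)\,Z^X_\nu(z_2,\dots,z_r),\qquad Z^X_\varnothing=1. \tag{1}$$

**Theorem.** For all $n,v,g,\mu$ as above,
$$Z^\Gamma_\mu(z_1,\dots,z_r)=Z^\Delta_\mu(z_r,\dots,z_1).$$

With $\mu_i=\lambda_i+r-i$ and $N=\mu_1$, this is the main theorem of Brubaker, Buciumas, Bump and Gray [1, Theorem 2.3].

## 2. Earlier proofs, and what is new

The first direct proof, in terms of Gelfand–Tsetlin patterns, occupies most of the book of Brubaker, Bump and Friedberg [2]. The translation into ice is due to [3, 4].

The proof in [1] exchanges a Gamma row with a Delta row by a mixed Yang–Baxter equation. The exchange argument is short, but the equation needs a table of $R$-matrix weights and a check of 64 boundary spin assignments, each for all charges. That computation is in the appendix of Gray's thesis [5]. Gustafsson and Westerlund [6] streamline the description using colored paths and extend the duality to a family of colored models. Their proof also rests on mixed Yang–Baxter equations. These two are the simplest earlier proofs that I know.

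There is also an operator approach to these sums. Puskás [7] proved that the Gelfand–Tsetlin sum is a Hecke symmetrizer applied to a monomial. Her proof uses the metaplectic Demazure–Lusztig operators of Chinta, Gunnells and Puskás [8], and an induction over Demazure crystals that takes three sections and an appendix. Formula (9) below is a version of her theorem in a different normalization, and I do not claim it as new. Related lattice models are linked to such operators, through the Yang–Baxter equation, in [9].

**What is new is the proof.** We attach a polynomial to each partly built row of Delta ice. The six vertex weights then appear as the coefficients in elementary identities between these polynomials (Proposition 3). The main identity, (7), has a one-line inductive proof. A reflection then gives the theorem.

The argument uses no mixed rows, $R$-matrix tables, crystals or Whittaker functions. The one relation of Yang–Baxter type that remains is the ordinary braid relation, which we prove in a paragraph. No value of $v$ is excluded. The two-row exchange identity, which is the hard step in [1] and [2], follows as a corollary in Section 6.

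Several ingredients are borrowed. The operators in Section 3 are a form of those in [8]. Testing their relations on a small window of exponents is in the spirit of the construction of Sahi, Stokman and Venkateswaran [10]. Induction on the rank by factoring the symmetrizer is used in [7]. See also [11] for a Hecke algebra derivation of the tableau formula for Hall–Littlewood polynomials.

## 3. The symmetrizer

All operators act on $\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}]$. Write $[\alpha]=z_1^{\alpha_1}\cdots z_r^{\alpha_r}$ and $y_i=z_i^n$, and let $s_i$ exchange $\alpha_i$ and $\alpha_{i+1}$. For $1\le i<r$, define linear operators $T_i$ and $\bar T_i=T_i+h$ by
$$T_i[\alpha]=g(d)[s_i\alpha]+h\,\frac{t-t^m}{1-t}\,[\alpha],\qquad
\bar T_i[\alpha]=g(d)[s_i\alpha]+h\,\frac{1-t^m}{1-t}\,[\alpha], \tag{2}$$
where
$$d=\alpha_i-\alpha_{i+1},\qquad m=\lceil d/n\rceil,\qquad t=y_{i+1}/y_i.$$
Both fractions are Laurent polynomials in $t$. Clearly $T_i$ commutes with $z_j$ for $j\ne i,i+1$, and with $T_j$ for $|i-j|>1$.

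Taking $m=1$ and $m=0$ in (2) gives
$$T_i[\alpha]=g(d)[s_i\alpha]\ \text{ if }0<d\le n,\qquad
\bar T_i[\alpha]=g(d)[s_i\alpha]\ \text{ if }-n<d\le0. \tag{3}$$
In particular, if $d=0$ then $\bar T_i[\alpha]=-v[\alpha]$ and $T_i[\alpha]=-[\alpha]$.

Multiplying $[\alpha]$ by $y_i$ raises $m$ by one, multiplying by $y_{i+1}$ lowers it by one, and neither changes $g(d)$. So (2) also gives the Bernstein relations
$$T_i\,y_i=y_{i+1}\bar T_i,\qquad \bar T_i\,y_{i+1}=y_i\,T_i. \tag{4}$$

**Lemma 1.** We have $T_i\bar T_i=v$ and $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$.

*Proof.* By (4), the operator $T_i\bar T_i=\bar T_iT_i$ commutes with $y_i^{\pm1}$. It therefore suffices to test it on $[\alpha]$ with $-n<d\le0$. By (3), it acts there by $g(d)g(-d)=v$ if $d\neq0$, and by $(-1)(-v)=v$ if $d=0$.

For the braid relation, take $i=1$ to simplify notation. Let $B=T_1T_2T_1-T_2T_1T_2$, and let $\bar B$ be the same expression with bars. Expanding gives
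$$\bar B=B+h(T_1\bar T_1-T_2\bar T_2)=B.$$
By (4),
$$By_1=y_3(T_1\bar T_2\bar T_1-\bar T_2\bar T_1T_2)=y_3\bar B,\qquad
\bar By_3=y_1(T_1T_2\bar T_1-\bar T_2T_1T_2)=y_1B.$$
Thus $\ker B$ is stable under $y_1^{\pm1}$ and $y_3^{\pm1}$. In proving $B[\alpha]=0$, we may therefore change $d=\alpha_1-\alpha_2$ and $e=\alpha_2-\alpha_3$ independently by multiples of $n$.

Put $d$ and $e$ in $(0,n]$, and subtract $n$ from both if $d+e>n$. Now $d,e,d+e$ all lie in $(0,n]$, or all lie in $(-n,0]$. Use $B$ in the first case and $\bar B$ in the second. By (3), both triple products send $[\alpha]$ to $g(d)g(e)g(d+e)[s_1s_2s_1\alpha]$. ∎

We use two standard facts about the symmetric group $S_r$ [12, §§2.4, 3.3].

* Any two reduced words for $w$ are related by braid and commutation moves. Hence $T_w=T_{i_1}\cdots T_{i_l}$ does not depend on the reduced word $w=s_{i_1}\cdots s_{i_l}$.
* Each $w\in S_r$ is uniquely of the form $u\,s_{r-1}s_{r-2}\cdots s_k$ with $u\in S_{r-1}$ and $1\le k\le r$, and then $\ell(w)=\ell(u)+r-k$.

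Define the symmetrizer $A_r=\sum_{w\in S_r}T_w$, with $A_0=1$. For $1\le k\le r$ put
$$C_k=A_{r-1}T_{r-1}T_{r-2}\cdots T_k,\qquad D_k=C_k+C_{k+1}+\dots+C_r,\qquad D_{r+1}=0.$$
Thus $C_r=A_{r-1}$, and $C_k=C_{k+1}T_k$ for $k<r$. The second fact says that $D_1=A_r$.

**Lemma 2.** For $1\le k<r$,
$$D_{k+2}\bar T_k=D_{k+2}, \tag{5}$$
$$D_{k+2}[\alpha]=0\quad\text{if }\alpha_k=\alpha_{k+1}. \tag{6}$$
For $1\le k\le r$,
$$C_k\,y_k=y_r\,(C_k+hD_{k+1}). \tag{7}$$

*Proof.* First, $D_{k+2}$ has $1+T_k$ as a right factor. This is trivial for $k=r-1$. For $k\le r-2$, pairing $w$ with $ws_k$ shows that $A_{r-1}$ has this right factor, and $T_k$ commutes with $T_{k+2},\dots,T_{r-1}$.

Now (5) follows from $(1+T_k)\bar T_k=\bar T_k+v=1+T_k$, and (6) follows from $T_k[\alpha]=-[\alpha]$.

Identity (7) holds for $k=r$ because $A_{r-1}$ commutes with $y_r$. For $k<r$, use (4), downward induction and (5), in that order:
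$$C_ky_k=C_{k+1}y_{k+1}\bar T_k=y_r(C_{k+1}+hD_{k+2})\bar T_k=y_r(C_k+hC_{k+1}+hD_{k+2}).\qquad∎$$

## 4. Scanning one row

**Proposition 3.** For $N\ge\mu_1>\dots>\mu_r\ge0$,
$$A_r[\mu]=\sum_\nu\Delta_{\mu\nu}(z_r)\,A_{r-1}[\nu], \tag{8}$$
where $[\nu]=z_1^{\nu_1}\cdots z_{r-1}^{\nu_{r-1}}$.

It helps to think of the minus spins as particles, which either drop straight down or travel to the right. The operator $C_k$ describes the $k$-th particle while it travels. Identity (7) says that after $n$ steps it either goes on or lands with weight $h$. Identity (6) says that it cannot land on an occupied site.

*Proof.* Put $x=z_r$. We build a Delta row with top layer $\mu$ and left spin $+$, one vertex at a time from the left.

Suppose the columns greater than $j$ have been filled, where $-1\le j\le N$. Call the rightmost horizontal edge reached so far the *open edge*. Let $\nu=(\nu_1,\dots,\nu_{k-1})$ list the filled columns with bottom spin $-$; this defines $k$. Let $\kappa$ list the parts of $\mu$ that are at most $j$. By the ice rule, $\nu$ and $\kappa$ together have $r$ parts if the open edge is $+$, and $r-1$ parts if it is $-$.

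Define the *value* of this partial row to be
$$\begin{cases}
D_k[\nu,\kappa]&\text{if the open edge is }+,\\[2pt]
x^{1-a}\,C_k[\nu,\,j+a,\,\kappa]&\text{if it is $-$ with charge }a\in\{1,\dots,n\}.
\end{cases}$$
Here commas denote concatenation, and charge $0$ is represented by $n$.

**Claim.** For $j\ge0$, the value equals the sum, over all vertices that can be placed in column $j$, of the weight of the vertex times the value of the extended row.

There are four possibilities for the left and top spins in column $j$. When the top spin is $-$, write $\kappa=(j,\kappa')$.

*Left $+$, top $+$.* The only vertex is $\mathsf a_1$. It has weight $1$ and does not change the value.

*Left $+$, top $-$.* The vertices are $\mathsf b_1$ and $\mathsf c_2$, both of weight $1$. They give the two terms of
$$D_k[\nu,j,\kappa']=D_{k+1}[\nu,j,\kappa']+C_k[\nu,j,\kappa'].$$

*Left $-$, top $+$.* If $a<n$, the only vertex is $\mathsf b_2$. It has weight $x$ and replaces $(j,a)$ by $(j-1,a+1)$, which divides the value by $x$. If $a=n$, the vertices are $\mathsf b_2$, with new charge $1$, and $\mathsf c_1$. They give the two terms of (7):
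$$x^{1-n}C_k[\nu,j+n,\kappa]=x\,C_k[\nu,j,\kappa]+hx\,D_{k+1}[\nu,j,\kappa].$$

*Left $-$, top $-$.* The only vertex is $\mathsf a_2$, of weight $g(a)x$. By $C_k=C_{k+1}T_k$ and (3),
$$x^{1-a}C_k[\nu,j+a,j,\kappa']=g(a)x\cdot x^{-a}C_{k+1}[\nu,j,j+a,\kappa'].$$
If $a<n$, the expression after the dot is the new value. If $a=n$, then by (7) and (6) it equals
$$(C_{k+1}+hD_{k+2})[\nu,j,j,\kappa']=C_{k+1}[\nu,j,j,\kappa'],$$
which is the new value, with charge $1$. This proves the claim.

The empty row, with $j=N$, has value $D_1[\mu]=A_r[\mu]$. A completed row, with $j=-1$, has value $D_{r+1}[\nu]=0$ if it ends in $+$. If it ends in $-$, its value is $x^{1-a}C_r[\nu,a-1]=A_{r-1}[\nu]$. Applying the claim for $j=N,\dots,0$ gives (8). ∎

Comparing (8) with (1), induction on $r$ gives
$$Z^\Delta_\mu(z_r,\dots,z_1)=A_r[\mu]. \tag{9}$$

## 5. Proof of the theorem

For a list $\alpha$ of any length $l$, put $\alpha^*=(N-\alpha_l,\dots,N-\alpha_1)$. Let $\iota$ be the linear involution $[\alpha]\mapsto[\alpha^*]$, that is,
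$$(\iota f)(z_1,\dots,z_r)=(z_1\cdots z_r)^Nf(z_r^{-1},\dots,z_1^{-1}).$$

**The symmetrizer is its own mirror image.** We have $\alpha^*_{r-i}-\alpha^*_{r-i+1}=\alpha_i-\alpha_{i+1}$ and $(s_i\alpha)^*=s_{r-i}\alpha^*$. The substitution $z_j\mapsto z_{r+1-j}^{-1}$ sends $y_{i+1}/y_i$ to $y_{r-i+1}/y_{r-i}$. So (2) gives $\iota T_i\iota=T_{r-i}$. Since $s_i\mapsto s_{r-i}$ is a length-preserving automorphism of $S_r$, it follows that $\iota A_r\iota=A_r$.

**Gamma ice is the mirror image of Delta ice.** Reflect a Gamma row from left to right and reverse all horizontal spins, letting each edge keep its charge. By the table, this is a bijection from Gamma rows to Delta rows. It acts on vertices by
$$\mathsf a_1\mapsto\mathsf b_2,\quad \mathsf a_2\mapsto\mathsf b_1,\quad \mathsf b_1\mapsto\mathsf a_2,\quad \mathsf b_2\mapsto\mathsf a_1,\quad \mathsf c_1\mapsto\mathsf c_1,\quad \mathsf c_2\mapsto\mathsf c_2.$$
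The Gamma weight of a vertex at $x$ equals the Delta weight of its image at $x^{-1}$, multiplied respectively by $x,\ x,\ x,\ x,\ x^2,\ 1$.

A row has $N+1$ vertices. Since it begins with $+$ and ends with $-$, it has exactly one more $\mathsf c_2$ than $\mathsf c_1$. Hence
$$\Gamma_{\mu\nu}(x)=x^N\Delta_{\mu^*\nu^*}(x^{-1}).$$

Applying this to every row and then using (9) twice, we obtain
$$\begin{aligned}
Z^\Gamma_\mu(z_1,\dots,z_r)&=(z_1\cdots z_r)^N\,Z^\Delta_{\mu^*}(z_1^{-1},\dots,z_r^{-1})\\
&=\iota A_r[\mu^*]=\iota A_r\iota[\mu]=A_r[\mu]=Z^\Delta_\mu(z_r,\dots,z_1).\qquad∎
\end{aligned}$$

## 6. The two-row identity

The proof of the theorem is complete. We now recover the exchange identity [1, Theorem 2.4], which is equivalent to Statement B of [2].

**Corollary.** For all layers $\mu,\kappa$ and all $x,x'\in\mathbb C^\times$,
$$\sum_\nu\Gamma_{\mu\nu}(x)\Delta_{\nu\kappa}(x')=\sum_\nu\Delta_{\mu\nu}(x')\Gamma_{\nu\kappa}(x).$$

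*Proof.* Let $F_\mu(z_1,\dots,z_r)$ be the common value in the theorem. We first show that, for each $r$, the $F_\mu$ are linearly independent.

The weight of a Delta row is a constant times $x^p$, where $p$ counts the vertices with left spin $-$. If the top layer is $\mu$, then every vertex in a column less than $\mu_r$ has left spin $-$. Otherwise it and all vertices to its right would be of type $\mathsf a_1$, and the row would end in $+$. So $p\ge\mu_r$. Equality holds for exactly one row, which has bottom layer $(\mu_1,\dots,\mu_{r-1})$ and weight $x^{\mu_r}$.

Order monomials lexicographically, reading exponents from the last variable to the first. By induction, the least monomial of $F_\mu$ is $[\mu]$, with coefficient $1$. This proves independence.

Now let $\mu$ have $r$ parts. We may assume that $\kappa$ has $r-2$ parts, since otherwise both sides vanish. By the theorem and (1), we can remove the first variable of any $F$ with a Gamma row, or the last variable with a Delta row. Doing both, in either order, gives
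$$\sum_{\nu,\kappa}\Gamma_{\mu\nu}(z_1)\Delta_{\nu\kappa}(z_r)F_\kappa(z_2,\dots,z_{r-1})
=F_\mu=
\sum_{\nu,\kappa}\Delta_{\mu\nu}(z_r)\Gamma_{\nu\kappa}(z_1)F_\kappa(z_2,\dots,z_{r-1}).$$
Set $z_1=x$ and $z_r=x'$, and compare the coefficients of $F_\kappa$. ∎
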